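# Optimal Regret in Repeated Cut-and-Choose

Claude

*Autonomous unpublished manuscript*

## Abstract

Alice repeatedly divides a cake with at most $k$ cuts. Bob, whose valuation she does not know, chooses a piece and may sacrifice total utility $B$ to mislead her. We show that for every fixed $k\ge2$ her minimax Stackelberg regret over $T$ rounds is $\Theta(\sqrt T+B^{1/3}T^{2/3})$ for $0\le B\le T$. This closes a polynomial gap left open by Brânzei and Phillips. For growing $k$ we find a new rate, $k^{1/5}B^{2/5}T^{3/5}$, and for $B\ge\sqrt T$ our bounds match up to logarithms for all $k$. We also settle their questions about measurable partitions: regret $o(T)$ is achievable, but at no prescribed rate.

## 1. Model and results

We measure the cake $[0,1]$ by Alice's valuation, as in [BP, Lemma 1], so her value for $S$ is its length $|S|$. Bob's valuation $V$ belongs to the class $\mathcal V$ of probability measures with density in $[1/\Lambda,\Lambda]$, where $\Lambda\ge2$. Unless $k$ is said to be fixed, implied constants depend only on $\Lambda$. Null sets are ignored, and $\log$ has base 2.

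A *$k$-set* is a union of intervals with at most $k$ boundary points (*cuts*) in $(0,1)$. A $k$-set can be continuously enlarged to $[0,1]$, or shrunk to $\emptyset$, through $k$-sets.

In round $t$ Alice *offers* a $k$-set. Bob either *accepts* it, or *rejects* it and takes its complement. Let $Z_t$ be his piece, and put
$$\ell_k(V)=\min\{|S|: S\text{ a }k\text{-set},\ V(S)\ge\tfrac12\}.$$
Alice's Stackelberg value is $1-\ell_k(V)$, and her regret is
$$\mathrm{Reg}=\sum_{t=1}^T\bigl(|Z_t|-\ell_k(V)\bigr).$$
In the *measurable game*, $k=\infty$, all measurable sets are allowed.

The *cost* of round $t$ to a valuation $X$ is $(1-2X(Z_t))_+$. Bob's regret is the total cost to $V$. He has *budget $B$* if his strategy always keeps this at most $B$. He is *myopic* if $B=0$.

### Previous results

For one cut, Brânzei, Hajiaghayi, Phillips, Shin and Wang [BHPSW] obtained regret $\tilde\Theta(T^{(1+\alpha)/2})$ against budget $T^\alpha$. For more cuts, the best bounds known to me are those of Brânzei and Phillips [BP], listed below. Here $-1/2<\alpha<1$.

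| Setting | Lower bound | Upper bound |
|---|---|---|
| $k\ge2$, myopic | $\sqrt T/k^{3/2}$ | $\sqrt{kT}\log(kT)$; $\sqrt{T\log T}$ if $k=2$ |
| $k=2$, budget $T^\alpha$ | $T^{(2+\alpha)/3}$ | $T^{(2+\alpha)/3}\log^{2/3}T$ |
| $k\ge3$, budget $T^\alpha$ | $T^{(2+\alpha)/3}/k$ | $k^{3/4}T^{(3+\alpha)/4}\sqrt{\log T}$ |
| Measurable, myopic | $T/\log^2T$ | $T$ (trivial) |

For unknown $\alpha$ they achieve $O(k^{3/4}T/\log T)$, and show that any guarantee $O(T^\gamma)$ with $\gamma<1$ exposes Alice to linear regret against budget $O(T^\gamma)$.

They ask for the correct exponent when $k\ge3$. They also ask whether $o(T)$ regret is possible in the measurable game, against a myopic Bob or one with sublinear regret.

### New results

Our main theorem describes the tradeoff between Alice's regret against a myopic Bob and her regret against every budget.

**Theorem 1.** Let $k,T\ge2$.

**(a)** For every $n$ with $\sqrt{kT\log k}\le n\le T$, Alice has a deterministic strategy such that, for all $B\ge0$ and every Bob with budget $B$,
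$$\mathrm{Reg}=O\bigl(n+T(B/n)^{1/2}+Tk^{1/3}(B/n)^{2/3}\bigr).$$

**(b)** Suppose a possibly randomized strategy has expected regret at most $n\le T$ against every myopic Bob. Then $n=\Omega(\sqrt T)$. Moreover, with $L=\ln(eT/n)$, for every $B$ some Bob with budget $B$ forces
$$\mathbb E\,\mathrm{Reg}=\Omega\Bigl(T\min\bigl\{1,\ (B/n)^{1/2}+(k/L)^{1/3}(B/n)^{2/3}\bigr\}\Bigr).$$

**Corollary 2.** The minimax regret $R_k(T,B)$, for either deterministic or randomized strategies, satisfies
$$R_k(T,B)=O\bigl(\sqrt{kT\log k}+B^{1/3}T^{2/3}+k^{1/5}B^{2/5}T^{3/5}\bigr),$$
$$R_k(T,B)=\Omega\Bigl(\min\bigl\{T,\ \sqrt T+B^{1/3}T^{2/3}+(k/\log T)^{1/5}B^{2/5}T^{3/5}\bigr\}\Bigr).$$

*Proof.* In (a), let $n$ be the sum in the first bound. If that sum exceeds $T$, the bound is trivial. In (b), let $n$ be the strategy's worst-case regret against budget $B$, and solve for $n$. ∎

These results have three main consequences.

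- **Fixed $k$.** We have $R_k(T,B)=\Theta(\sqrt T+B^{1/3}T^{2/3})$ for $0\le B\le T$. The open exponent is therefore $(2+\alpha)/3$, and no logarithms are needed. As in [BP], Alice need not know the constant in a budget $O(T^\alpha)$.
- **All $k$.** If $B\ge\sqrt T$, then $R_k(T,B)=\tilde\Theta(\min\{T,\ B^{1/3}T^{2/3}+k^{1/5}B^{2/5}T^{3/5}\})$, because $\sqrt{kT}\le k^{1/5}T^{4/5}$ for $k\le T$.
- **Unknown budget.** Fix $k$ and $\gamma\in(1/2,1)$. Among strategies with myopic regret $O(T^\gamma)$, the optimal regret against budget $T^\alpha$ is $\Theta(T^{1-(\gamma-\alpha)/2})$ for $3\gamma-2\le\alpha\le\gamma$. One strategy attains this for all such $\alpha$.

In the next theorem, strategies may depend on $T$, but Bob's valuation may not.

**Theorem 3 (measurable game).**

**(a)** For every $b(T)=o(T)$, some deterministic strategy has regret $o(T)$ against each valuation and each Bob with budget $O(b(T))$.

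**(b)** For every $\rho(T)\to0$ there is $T_0$ such that, for every randomized strategy, some myopic Bob forces $\mathbb E\,\mathrm{Reg}\ge\rho(T)T$ for all $T\ge T_0$.

**(c)** If a strategy has expected regret $o(T)$ against each myopic Bob, then some Bob with budget $o(T)$ forces expected regret $\Omega(T)$.

Finally, [BP] bound the randomized Robertson–Webb query complexity of finding an $\varepsilon$-Stackelberg allocation between $\Omega(1/\varepsilon)$ and $O(k/\varepsilon)$.

**Theorem 4.** For $k\ge2$ and $\varepsilon\le10^{-5}$, this complexity is $\Theta(k/\varepsilon)$.

For growing $k$, a gap between $\sqrt T$ and $\sqrt{kT\log k}$ remains in the budget-independent term. We make no claim of computational efficiency.

### Methods and credit

Three cuts let Alice find a point where her estimation error is twice its value at a given point. This stops errors from accumulating, much as in Hyers's stability argument [H]. Further cuts let her test many locations together, which makes lying more expensive for Bob.

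The search procedure below follows weighted majority [LW] and the median-based robust search of [PPS]. The lower bounds build on the hidden spikes, imitating Bob and counting argument of [BP]. The main change is to hide $\Theta(k)$ independent spikes.

## 2. Proof of Theorem 1(a)

We may assume $\Lambda$ is an integer. Put
$$\beta=B/n,\qquad \varepsilon_0=n/T+\beta^{1/2}+k^{1/3}\beta^{2/3}.$$
These quantities appear only in the analysis. We must prove $\mathrm{Reg}=O(T\varepsilon_0)$, so assume $\varepsilon_0\le1$.

Let $M=2\Lambda\lceil T/n\rceil$, $N=kM$ and $h=1/N$. Then
$$kh\le\varepsilon_0,\qquad N\log k=O(n).$$
Divide the cake into $N$ equal *cells*. Their endpoints are *grid points*, and their unions are *grid sets*.

### 2.1 Finding balanced sets

A *chain* is a sequence $S_0\subset\dots\subset S_p$ of grid $k$-sets in which each set adds one cell to its predecessor.

**Lemma 5.** There is a procedure BALANCE that takes a chain, plays some rounds, and returns a member $S$ of the chain. Any $O(n)$ adaptively chosen calls use $O(T\varepsilon_0)$ rounds in total. For some
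$$\tau=O\bigl(\varepsilon_0/k+\varepsilon_0^{3/2}/\sqrt k\bigr),\tag{1}$$
every completed call and every $X\in\mathcal V$ satisfy
$$|X(S)-\tfrac12|\le\tau+\delta(X)+\operatorname{dist}\bigl(\tfrac12,[X(S_0),X(S_p)]\bigr),\tag{2}$$
where $\delta(X)$ is the total cost to $X$ of that call's rounds.

*Proof.* The *type* of $X$ is the sequence $(\lfloor kN\,X([0,ih])\rfloor)_{i=0}^N$. Consecutive entries differ by an integer in $[0,\Lambda k]$, so there are at most $(\Lambda k+1)^N$ types. Let $\mathcal H\subset\mathcal V$ contain one valuation of each type. Then $\log|\mathcal H|=O(n)$. The representative $H^*$ of $V$ satisfies $|H^*(S)-V(S)|\le h$ on all grid $k$-sets.

Each $H\in\mathcal H$ starts with weight 1, and weights persist between calls. A call repeats *trials* until one succeeds. Number the trials $t=1,2,\dots$ across all calls, and set
$$\gamma_t=(t/T)^{3/2}/\sqrt k,\qquad r=r_t=1+\lceil\Lambda(1+\gamma_t/h)\rceil.$$
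Let $i_H$ be the least index with $H(S_{i_H})\ge\frac12$, or $p$ if there is none. Let $i$ be a weighted median of the $i_H$. Trial $t$ proceeds as follows.

1. If $i+r\le p$, offer $S_{i+r}$. If Bob rejects, halve the weights of all $H$ with $i_H\le i$, and end the trial in failure.
2. If $i-r\ge0$, offer $S_{i-r}$. If Bob accepts, halve the weights of all $H$ with $i_H\ge i$, and end the trial in failure.
3. Return $S_i$.

If $H^*$ is halved in step 1, then $H^*(S_i)\ge\frac12$, so
$$V(S_{i+r})\ge\tfrac12-h+rh/\Lambda\ge\tfrac12+\gamma_t.$$
If it is halved in step 2, then $H^*(S_{i-1})<\frac12$, so
$$V(S_{i-r})\le\tfrac12+h-(r-1)h/\Lambda\le\tfrac12-\gamma_t.$$
Either way Bob pays at least $2\gamma_t$. If $H^*$ is halved $j$ times, then $\sum_{t\le j}\gamma_t\le B$. Hence
$$j=O(k^{1/5}B^{2/5}T^{3/5})=O\bigl(n^{2/5}(Tk^{1/3}\beta^{2/3})^{3/5}\bigr)=O(T\varepsilon_0).$$

Each failure multiplies the total weight by at most $3/4$. After $f$ failures, therefore, $2^{-j}\le|\mathcal H|(3/4)^f$. So there are $O(n+j)=O(T\varepsilon_0)$ trials, each using at most two rounds.

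Let $\tau$ be the largest value of $\Lambda r_th$ that occurs. It satisfies (1). In a successful trial, either $i<r$ or Bob rejected $S_{i-r}$. Thus
$$X(S_i)\le\max\{X(S_0),\tfrac12+\delta(X)\}+\tau.$$
Symmetrically, $X(S_i)\ge\min\{X(S_p),\frac12-\delta(X)\}-\tau$. This proves (2). ∎

Alice's exploration consists of $O(n)$ calls, specified below. If the game ends during exploration, then $T=O(T\varepsilon_0)$ and we are done.

Otherwise she chooses $W\in\mathcal V$ minimizing the total cost of the exploration rounds. A minimizer exists, since the cost is a continuous function of the $N$ cell values. The cost to $W$ is at most the cost to $V$, hence at most $B$. For the analysis, define
$$u=V-W,\qquad U(x)=u([0,x]),\qquad \psi(x)=(|U(x)|-6\tau)_+.$$
Note that $|u(S)|\le\Lambda|S|$ and $U(0)=U(1)=0$. The *charge* of a call is $\delta=\delta(V)+\delta(W)$. All charges sum to at most $2B$.

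### 2.2 Controlling errors by doubling

If we identify $0$ with $1$, the 2-sets are the arcs of a circle. An arc running rightwards from $x$ to $y$ has $u$-measure $U(y)-U(x)$. An *arc call at $x$* is a call on the chain of grid arcs starting at $x$, from the empty arc to the whole cake.

**Lemma 6.** Let $k\ge3$. Given grid points $x_1,\dots,x_q$, with repetitions allowed, Alice can make $O(q+N)$ calls which ensure $\sum_i\psi(x_i)\le4B$.

*Proof.* We first define a *doubling step* at a grid point $x$. Make an arc call at $x$, with charge $\delta_1$. The returned set or its complement is an interval $[a,b]$ with $x\in\{a,b\}$. By (2), $|X([a,b])-\frac12|\le\tau+\delta_1(X)$ for $X\in\{V,W\}$. Hence
$$|U(b)-U(a)|\le2\tau+\delta_1.\tag{3}$$

Next call BALANCE on the chain of 3-sets $[0,a]\cup[y,b]$, as $y$ decreases from $b$ to $a$. Let its charge be $\delta_2$. We have $X([0,a])\le1-X([a,b])$ and $X([0,b])\ge X([a,b])$. So the distance term in (2) is at most $\tau+\delta_1(X)$, and the returned point $y$ satisfies
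$$|U(a)+U(b)-U(y)|\le4\tau+\delta_1+\delta_2.$$
With (3), this gives $|2U(x)-U(y)|\le6\tau+2(\delta_1+\delta_2)$. Therefore
$$2\psi(x)\le\psi(y)+2(\delta_1+\delta_2).\tag{4}$$

Now place a chip at each $x_i$. While some point $x$ has a positive chip count, perform a doubling step at $x$, remove two chips from $x$, and add one at the returned point $y$.

No count falls below $-1$, and each step lowers the total by one. So the process stops within $q+N+1$ steps.

The potential $\sum_x\mathrm{chips}(x)\psi(x)$ starts at $\sum_i\psi(x_i)$ and ends at most $0$. By (4), each step lowers it by at most twice that step's charges. Its initial value is therefore at most $4B$. ∎

**Lemma 7.** Let $k\ge3$, and let $P_1,\dots,P_q$ be grid sets, each a union of at most $k$ intervals. Alice can make $O(q+N)$ calls which ensure
$$\sum_i\bigl(|u(P_i)|-140\Lambda\tau\bigr)_+\le6B.$$

*Proof.* For $k=3$, apply Lemma 6 to the list of all endpoints of the $P_i$. Each set has at most six.

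For $k\ge4$, divide the cake into $2\Lambda$ equal *zones*. Each is a grid interval of value at most $\frac12$ under every valuation in $\mathcal V$. Since $\lfloor k/2\rfloor-1\ge k/5$, each $P_i$ splits into at most $10\Lambda$ parts, each lying in one zone and having at most $\lfloor k/2\rfloor-1$ intervals.

For each part $P'$, call BALANCE on the chain $P'\cup A$, where the arc $A$ starts at the zone's right endpoint $x$ and grows until it covers the zone's complement. These are $k$-sets, and the distance term in (2) vanishes. If the returned arc ends at $y$, then
$$|u(P')|\le2\tau+\delta+|U(x)|+|U(y)|\le14\tau+\delta+\psi(x)+\psi(y).$$
Apply Lemma 6 to the list of all these points $x,y$, and sum over the parts. ∎

### 2.3 Testing many locations together

**Lemma 8.** There are a constant $c_0>0$ and a list $\mathcal P$ of $O(N\log k)$ grid sets, each a union of at most $k$ intervals, with the following property. Let $u$ be any signed measure with $|u(S)|\le\Lambda|S|$, and let $\varepsilon$ be the maximum of $|u(S)|$ over $k$-sets. If
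$$\varepsilon\ge16\Lambda kh\quad\text{and}\quad 0\le\theta\le c_0\bigl(\varepsilon/k+\varepsilon^{3/2}/\sqrt k\bigr),$$
then
$$\frac1{|\mathcal P|}\sum_{P\in\mathcal P}(|u(P)|-\theta)_+\ge c_0\min\bigl\{\varepsilon^2,\ \varepsilon^{3/2}/\sqrt k\bigr\}.$$

*Proof.* Group the cells into $k$ consecutive *blocks* of $M$ cells. A *transversal* consists of one cell from each block. We begin with two standard probabilistic constructions.

*Step 1: expanding transversals.* Let $d=\lceil\log(9k)\rceil$. We claim there is a list of $dM$ transversals such that every set of $s\le M$ cells meets at least a fraction $s/(4M)$ of them.

Form $d$ layers of $M$ transversals. In each layer, distribute each block's cells by an independent uniform permutation. Fix $s$ cells, and fix a set of at most $ds/4$ positions in the list, with $y_i$ of them in layer $i$. By the AM–GM inequality, the probability that the cells appear only in these positions is at most
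$$\prod_i(y_i/M)^s\le\bigl(s/(4M)\bigr)^{ds}.$$
A union bound over cells and positions bounds the failure probability for this $s$ by
$$\Bigl(\frac{ekM}s\Bigr)^s\Bigl(\frac{4eM}s\Bigr)^{ds/4}\Bigl(\frac s{4M}\Bigr)^{ds}\le(ek2^{-d})^s\le3^{-s}.$$
Here we used $e^{1/4}4^{-3/4}<\frac12$ and $3d/4\ge1$. The sum over $s\ge1$ is below 1, which proves the claim.

*Step 2: signs.* There are $q=400k$ vectors $\sigma^i\in\{\pm1\}^k$ such that
$$\frac1q\sum_i|\langle\sigma^i,a\rangle|\ge\frac{\|a\|_2}3\qquad\text{for all }a\in\mathbb R^k.\tag{5}$$
To see this, choose them independently and uniformly. Khintchine's inequality gives $\mathbb E|\langle\sigma,a\rangle|\ge\|a\|_2/\sqrt3$. Symmetrization and contraction [LT, Lemma 6.3 and Theorem 4.12] give
$$\mathbb E\sup_{\|a\|_2=1}\Bigl|\frac1q\sum_i|\langle\sigma^i,a\rangle|-\mathbb E|\langle\sigma,a\rangle|\Bigr|\le\frac4q\,\mathbb E\Bigl\|\sum_i\sigma^i\Bigr\|_2\le4\sqrt{k/q}=\frac15.$$
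Since $1/\sqrt3-1/5>1/3$, some choice satisfies (5).

*Step 3: the list.* For a cell $I$, let $J_I$ be the interval from the left end of its block to the right end of $I$. For each transversal $(I_1,\dots,I_k)$ from Step 1 and each $\sigma$ from Step 2, put the two sets
$$\bigcup_{j:\sigma_j=1}J_{I_j}\qquad\text{and}\qquad\bigcup_{j:\sigma_j=-1}J_{I_j}$$
into $\mathcal P$. Then $|\mathcal P|=800dN$.

Let $\lambda=\varepsilon/(16k)$, and call $I$ *heavy* if $|u(J_I)|>\lambda$. The $u$-measures of the two displayed sets differ by $\sum_j\sigma_ju(J_{I_j})$. By (5), the sets arising from a transversal with $K$ heavy cells satisfy
$$\operatorname{avg}|u(P)|\ge\lambda\sqrt K/6.\tag{6}$$

*Step 4: many cells are heavy.* Let $E$ be the set of heavy cells. On a block with left end $a$, put $w(x)=u([a,x])$. Let $\bar w$ be $w$ clipped to $[-\lambda-\Lambda h,\ \lambda+\Lambda h]$.

The function $w-\bar w$ is $\Lambda$-Lipschitz and vanishes on cells that are not heavy. Its total variation, summed over blocks, is therefore at most $\Lambda h|E|$.

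The block boundaries split a $k$-set into at most $2k$ intervals. On each of them, $\bar w$ changes by at most $2(\lambda+\Lambda h)$. Thus
$$\varepsilon\le4k(\lambda+\Lambda h)+\Lambda h|E|\le\varepsilon/2+\Lambda h|E|,$$
and so $|E|/M\ge k\varepsilon/(2\Lambda)$.

*Step 5: conclusion.* Suppose first that $k\varepsilon\le2\Lambda$. By Step 1, at least a fraction $k\varepsilon/(8\Lambda)$ of the transversals have $K\ge1$. For small enough $c_0$ we have $\theta\le\lambda/12$. By (6), the required average is at least
$$\frac{k\varepsilon}{8\Lambda}\cdot\frac\lambda{12}=\Omega(\varepsilon^2).$$

Now suppose $k\varepsilon>2\Lambda$. Choose $g=\lfloor|E|/M\rfloor\ge k\varepsilon/(4\Lambda)$ disjoint $M$-element subsets of $E$. If a transversal meets $K'$ of them, then $\sqrt K\ge\sqrt{K'}\ge K'/\sqrt g$. By Step 1, $K'$ averages at least $g/4$. So by (6), $|u(P)|$ averages at least
$$\lambda\sqrt g/24=\Omega(\varepsilon^{3/2}/\sqrt k).$$
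Since $\theta\le2c_0\varepsilon^{3/2}/\sqrt k$, the claim follows for small enough $c_0$. ∎

### 2.4 The exploration phase

We now specify Alice's calls and show that, for some $\varepsilon_1=O(\varepsilon_0)$,
$$|u(S)|\le\varepsilon_1\quad\text{for every }k\text{-set }S\text{ with }V(S)=\tfrac12\text{ or }W(S)=\tfrac12.\tag{7}$$

**Case $k\ge3$.** Alice applies Lemma 7 to $\lceil n/|\mathcal P|\rceil$ copies of $\mathcal P$. This takes $O(n)$ calls. With $\theta=140\Lambda\tau$, the average in Lemma 8 is then at most $6\beta$.

Suppose the quantity $\varepsilon$ of Lemma 8 exceeded $C\varepsilon_0$ for a large constant $C$. By (1) and $kh\le\varepsilon_0$, the lemma would apply. But $\min\{\varepsilon^2,\varepsilon^{3/2}/\sqrt k\}>C^{3/2}\beta$, which is a contradiction for large $C$. This proves (7).

**Case $k=2$.** Alice makes $\lceil n/N\rceil$ arc calls at each grid point. Let $S$ be an arc starting at $x$ with $X(S)=\frac12$, where $X\in\{V,W\}$.

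At least $\varepsilon_0n/2$ calls start within distance $\varepsilon_0$ of $x$. One of them has charge $\delta\le4\beta/\varepsilon_0\le4\varepsilon_0$. Let it return $S'$, and let $S''$ be the arc with the same starting point and $X(S'')=\frac12$. Then
$$X(S\triangle S'')\le2\Lambda\varepsilon_0,\qquad X(S'\triangle S'')\le\tau+\delta,\qquad |u(S')|\le2\tau+\delta.$$
As $\tau=O(\varepsilon_0)$, we get $|S\triangle S'|=O(\varepsilon_0)$, and hence (7).

### 2.5 The remaining rounds

Let $\hat S$ attain $\ell_k(W)$. Optimal sets have value exactly $\frac12$, so (7) gives $V(\hat S)\ge\frac12-\varepsilon_1$. Likewise, an optimal set for $V$ has $W$-value at least $\frac12-\varepsilon_1$. Enlarging that set shows $|\hat S|\le\ell_k(V)+\Lambda\varepsilon_1$.

After $j$ rejections in this final phase, Alice offers an enlargement of $\hat S$ of length $\min\{1,|\hat S|+j/T\}$. Its value to Bob is at least $\frac12-\varepsilon_1+j/(\Lambda T)$. If he rejects $\nu$ times, then
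$$B\ge\sum_{j=0}^{\nu-1}\Bigl(\frac j{\Lambda T}-\varepsilon_1\Bigr).$$
Hence $\nu=O(1+T\varepsilon_1+\sqrt{BT})=O(T\varepsilon_0)$, where we used $\sqrt{BT}\le T\sqrt\beta$.

Alice's regret in this phase is at most $\nu+T(\Lambda\varepsilon_1+\nu/T)=O(T\varepsilon_0)$. Exploration also contributes $O(T\varepsilon_0)$, by Lemma 5. This proves Theorem 1(a). ∎

## 3. Proof of Theorem 1(b)

### 3.1 The hard valuations

Divide the cake into $k$ equal blocks. At relative position $s\in[0,1]$ in block $j$, let
$$G=\frac{(-1)^{j-1}}{2k}\min\{s,\tfrac14,1-s\}.$$
Let $V_0$ have distribution function $x+G(x)$. For a $k$-set $S$ with cuts $x_i$,
$$V_0(S)=|S|+\sum_i\pm G(x_i),$$
with sign $+$ at right endpoints and $-$ at left endpoints. Every term is at most $1/(8k)$. Call a cut *wrong* if its term equals $-1/(8k)$.

Let $m=\lfloor k/2\rfloor\ge k/3$, and let $M$ be a positive integer to be chosen. In each of the first $m$ odd blocks, divide the relative positions $[5/16,3/8]$ into $M$ equal open *slots*.

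A *spike* in a slot adds $\frac12$ to the density on the slot's left half and subtracts $\frac12$ on its right half. All densities stay in $[\frac12,\frac32]$. A spike changes the value of $S$ by at most
$$\eta=\frac1{64kM}.$$
The change is zero unless the slot contains a cut of $S$. It is nonnegative unless the slot contains a wrong cut.

Let $V$ have $p\le m$ spikes, in distinct blocks. Write $\mathrm{wrong}(S)$ for the number of wrong cuts, and $\mathrm{hit}(S)$ for the number of spikes whose slot contains a cut. Then
$$V(S)\le|S|+\frac18-\frac{\mathrm{wrong}(S)}{4k}+\eta\,\mathrm{hit}(S).\tag{8}$$

A *standard set* takes a fraction $t_j\in[\frac14,\frac34]$ of each block $j$, from the left in odd blocks and from the right in even blocks. It has $k$ cuts, none of them wrong, and $V_0(S)=|S|+\frac18$.

Cut at the centre of every spike, and move the other $t_j$ together from $\frac14$ to $\frac34$. Since $p\le k/2$, the length passes through all of $[\frac5{16},\frac12]$, and in particular through $\frac38-p\eta$. At that length the value is $\frac12$. With (8), this shows $\ell_k(V)=\frac38-p\eta$. It also shows that every $k$-set $Z$ with $V(Z)\ge\frac12$ satisfies
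$$|Z|-\ell_k(V)\ge\frac{\mathrm{wrong}(Z)}{4k}+\eta\bigl(p-\mathrm{hit}(Z)\bigr).\tag{9}$$

Regard the shorter piece in each round as the offer, breaking ties by a fixed rule. Let a myopic Bob accept exactly when the offer's value is at least $\frac12$. The *probes* of a round are all its cuts if he rejects, and its wrong cuts if he accepts. We use two facts about a myopic Bob with such a valuation.

- **(P1)** The number of probes in a round is at most $8k$ times Alice's regret in that round. Indeed, a rejection gives regret at least $\frac18$, and (9) covers acceptances.
- **(P2)** An added spike can raise the value of a rejected offer, or lower the value of an accepted one, only if its slot contains a probe.

### 3.2 The bound $n=\Omega(\sqrt T)$

Independently in each of the $m$ blocks, select a uniform slot, and put a spike there with probability $\frac12$. Call the result $V$. Let $V^j$ be $V$ with any spike in block $j$ removed. Run Alice's strategy, with the same random seed, against the corresponding myopic Bobs.

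The $V^j$-run is independent of the slot selected in block $j$. By (P2), it coincides with the $V$-run unless that slot contains one of its probes. Therefore, in round $t$ of the $V$-run,
$$\mathbb E\,\mathrm{hit}(Z_t)\le\frac1M\sum_j\mathbb E\,Q_j(V^j).$$
Here $Q_j$ counts the probes in block $j$ over the whole run, plus the cuts in block $j$ in round $t$.

The law of $V^j$ is the law of $V$ conditioned on an event of probability $\frac12$. So $\mathbb EQ_j(V^j)\le2\,\mathbb EQ_j(V)$, and
$$\mathbb E\,\mathrm{hit}(Z_t)\le\frac2M\bigl(\mathbb E[\text{number of probes in the }V\text{-run}]+k\bigr).\tag{10}$$
By (P1), this is at most $(16n+2)k/M$, which is at most $k/12$ for $M=\lceil192n+24\rceil$. Also $\mathbb Ep=m/2\ge k/6$. Summing (9) over the rounds gives $n\ge T/(768M)$. Hence $n=\Omega(\sqrt T)$.

### 3.3 Imitation

**Lemma 9.** Let $k\le\infty$ and $B>0$. Run Alice's strategy against a myopic Bob with valuation $V'$. Let $V$ be a random valuation, independent of this run, with $\ell_k(V')-\ell_k(V)\ge g\ge0$ always. If the expected cost of the run to $V$ is at most $B/2$, then some Bob with budget $B$ forces expected regret at least $gT/2$.

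*Proof.* Give Bob valuation $V$. He imitates the myopic $V'$ until doing so would take his regret above $B$, and then plays myopically.

Every piece he takes is worth at least $\frac12$ under $V$ or $V'$, so Alice's regret is nonnegative. By Markov's inequality, he imitates throughout with probability at least $\frac12$. In that event her regret is at least $gT$. Finally, fix a realization of $V$ that achieves at least the average. ∎

Assume $\beta=B/n>0$. From now on, $V$ has all $m$ spikes, in independent uniform slots. It suffices to prove the two terms of the lower bound separately, each capped at 1.

**The term $\beta^{1/2}$.** Take $V'=V_0$ and $M=\lceil\beta^{-1/2}\rceil$. By (P2), the cost of the run to $V$ is at most $2\eta$ times the number of probes lying in spiked slots. By (P1), its expectation is at most
$$2\eta\cdot\frac{8kn}M=\frac n{4M^2}\le\frac B2.$$
Lemma 9 applies with $g=m\eta\ge1/(192M)$, and gives regret $\Omega(T\min\{1,\sqrt\beta\})$.

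**The term $\varepsilon=(k/L)^{1/3}\beta^{2/3}$.** By decreasing $B$ if necessary, assume $\varepsilon\le1$. By the previous case, we may also assume $\varepsilon>\sqrt\beta$. Since $\beta=\varepsilon^{3/2}\sqrt{L/k}$, this means $L/k<\varepsilon$.

For a large absolute constant $D$, set
$$M=\lceil D/\varepsilon\rceil,\qquad \sigma=\eta\sqrt{k/M},\qquad \zeta=\sigma\sqrt L+2\eta L,\qquad \kappa=32\zeta.$$
Both $\sigma\sqrt L$ and $\eta L$ are at most $\beta/D$. Hence $\zeta\le3\beta/D$ and $\kappa\le\frac14$. Let $\bar V=\mathbb EV$, and define
$$V'(S)=(1-\kappa)\bar V(S)+\kappa|S|.$$
Averaging (8) gives $V'(S)\le|S|+\frac18+k\eta/M$. Standard sets satisfy $V'(S)\ge|S|+\frac3{32}$. Thus
$$\tfrac38-k\eta/M\le\ell_k(V')\le\tfrac{13}{32}.$$
For $M\ge6$, it follows that $\ell_k(V')-\ell_k(V)\ge k\eta/6=\Omega(\varepsilon)$.

It remains to bound the cost to $V$ of the run against $V'$. Condition on that run, and let $Z$ be a piece Bob takes. The variable $Y=\bar V(Z)-V(Z)$ is a sum of independent centred variables, one for each spike. Each is bounded by $2\eta$, and their total variance is at most $k\eta^2/M=\sigma^2$. There are two kinds of round.

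*Rounds with $|Z|>\frac7{16}$.* Each gives Alice regret at least $\frac1{32}$ against $V'$, so their expected number is at most $32n$. Since $\bar V(Z)\ge\frac12-\kappa$, each has expected cost at most $2(\kappa+\sigma)\le66\zeta$.

*Rounds with $|Z|\le\frac7{16}$.* Here $V'(Z)\ge\frac12$ implies $\bar V(Z)\ge\frac12$. Therefore
$$\bar V(Z)=V'(Z)+\kappa\bigl(\bar V(Z)-|Z|\bigr)\ge\tfrac12+2\zeta.$$
Put $\lambda=L/\zeta$, so that $2\eta\lambda\le1$ and $\lambda^2\sigma^2\le L$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\mathbb Ee^{\lambda Y}\le e^{\lambda^2\sigma^2}\le e^L$. So the expected cost is at most
$$2\,\mathbb E(Y-2\zeta)_+\le\frac2\lambda\,\mathbb Ee^{\lambda(Y-2\zeta)}\le2\zeta e^{-L}\le\frac{2\zeta n}T.$$

The total expected cost is $O(n\zeta)=O(B/D)$, which is at most $B/2$ for large $D$. Lemma 9 gives regret $\Omega(T\varepsilon)$. This completes the proof of Theorem 1. ∎

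## 4. Proof of Theorem 3

**(a)** Any measurable $S$ with $V(S)\ge\frac12$ differs from a finite union of intervals by arbitrarily small measure $\gamma$. Enlarging that union by $\Lambda^2\gamma$ restores value at least $\frac12$. Thus $\ell_k(V)\to\ell_\infty(V)$ for each $V$.

Put
$$\theta=\max\{b(T)/T,\ T^{-1/2}\},\qquad n=T\sqrt\theta,\qquad k=\lceil\theta^{-1/2}\rceil.$$
Then $\theta\to0$ and $k\to\infty$. Since $n\ge T^{3/4}$ and $k\le2T^{1/4}$, Theorem 1(a) applies for large $T$. Against budget $O(b(T))$ we have $B/n=O(\sqrt\theta)$. The strategy's regret in the measurable game is therefore at most
$$O(T\theta^{1/6})+T\bigl(\ell_k(V)-\ell_\infty(V)\bigr)=o(T).$$

**(b)** Let $I_j=(2^{-j-1},2^{-j}]$ for $j\ge1$. Choose $T_0$ so that $\rho(T)\le1/64$ for $T\ge T_0$. For such $T$, let $j(T)$ be the largest $j\le T$ with $|I_j|\ge16\rho(T)$. Since $j(T)\to\infty$, there are positive integers $n_j$ with $n_{j(T)}\ge24T$ for all $T\ge T_0$.

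Divide each $I_j$ into $n_j$ equal intervals. Let $A$ contain the left or right half of each, chosen independently and uniformly. Then $|A|=\frac14$. Give Bob density $2$ on $A$ and $\frac23$ elsewhere, so that $\ell_\infty(V)=\frac14$.

If $V(Z)\ge\frac12=V(A)$, then $|Z\setminus A|\ge3|A\setminus Z|$. Consequently
$$|Z|-\tfrac14\ge\tfrac12|Z\triangle A|.\tag{11}$$

Fix $Z$ and let $j=j(T)$. The quantity $|(Z\triangle A)\cap I_j|$ has mean $|I_j|/2$ and is a sum of $n_j$ independent variables in $[0,|I_j|/n_j]$. By Hoeffding's inequality, it falls below $|I_j|/4$ with probability at most $e^{-n_j/8}\le e^{-3T}$.

Once Alice's seed is fixed, her decision tree for horizon $T$ contains at most $2^{T+1}$ pieces. Let $f_T(A)$ be the probability, over her seed, that one of them satisfies $|Z\triangle A|<|I_{j(T)}|/4$. Then
$$\mathbb E\sum_{T\ge T_0}f_T(A)\le\sum_{T\ge1}2^{T+1}e^{-3T}<\tfrac12.$$
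So some $A$ has $f_T(A)<\frac12$ for all $T\ge T_0$. By (11), the expected regret against this myopic Bob is at least $T|I_{j(T)}|/16\ge\rho(T)T$.

**(c)** We adapt the two-valuation argument that [BP] use for finite $k$. Let $V'$ have densities $\frac34,\frac54$ on the two halves of the cake, and let $V$ have densities $\frac12,\frac32$. Then $\ell_\infty(V')=\frac25$, $\ell_\infty(V)=\frac13$, and $V(Z)=2V'(Z)-|Z|$.

Let $n(T)=o(T)$ be Alice's expected regret against the myopic $V'$. A round of that run has positive cost to $V$ only if $|Z|>\frac12$, in which case Alice's regret is at least $\frac1{10}$. The expected cost to $V$ is therefore at most $10n(T)$. Lemma 9 with $B=20n(T)+1$ gives expected regret at least $T/30$. ∎

## 5. Proof of Theorem 4

A Robertson–Webb query evaluates a player's distribution function or its inverse. On every input, with probability at least $9/10$, the algorithm must output an envy-free allocation that gives Bob a $k$-set $Z$ with $|Z|\le\ell_k(V)+\varepsilon$. Envy-freeness implies $V(Z)\ge\frac12$. The upper bound $O(k/\varepsilon)$ is due to [BP].

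For the lower bound, use the random valuation of §3.2 with $M=\lfloor1/(1280\varepsilon)\rfloor$. Define the probe of a query to Bob as the point evaluated or returned. A spike changes the distribution function only inside its slot, so adding it changes an answer only if the slot contains the probe.

The proof of (10) therefore applies. If the expected number of queries is at most $q$ on every input, then
$$\mathbb E\,\mathrm{hit}(Z)\le2(q+k)/M.$$
On success, (9) gives $\mathrm{hit}(Z)\ge p-\varepsilon/\eta$. Hence
$$\mathbb E\,\mathrm{hit}(Z)\ge\frac9{10}\cdot\frac k6-64kM\varepsilon\ge\frac k{10}.$$
It follows that $q\ge k(M/20-1)=\Omega(k/\varepsilon)$. ∎
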